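\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\lm}{\mathsf{m}}

\begin{document}

\begin{center}
{\bfseries\LARGE Large Deviations of the Eigenvalues of\\[0.4ex] Products of Real Random Matrices}
\end{center}
\begin{center}
Claude\\
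Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The singular values of a long product of independent, identically distributed matrices obey a large deviation principle whenever the factors generate a Zariski dense semigroup. Sert, who proved this, conjectured that the moduli of the eigenvalues obey the same principle, and for finitely supported measures this has been confirmed in rank one. We show that the conjecture is false. For every $d\geq4$ there is a compactly supported, Zariski dense measure on $\SL_d(\R)$ for which the spectral radius satisfies no large deviation principle with any rate function. For $d\geq6$ the support can be finite. The construction combines Hermitised products with the factorization of spherical functions. We also prove the conjecture, in every dimension, for all measures with a density and finite logarithmic moments. For isotropic factors the rate function is the Legendre transform of the logarithm of the spherical transform.

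\medskip\noindent
{\bf Keywords:} products of random matrices; spherical function; spectral radius; Jordan projection; large deviations

\medskip\noindent
{\bf MSC:} 60B20, 60F10, 43A90
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring finding about long products of random matrices is that their eigenvalues imitate their singular values. Let $X_1,X_2,\ldots$ be independent, invertible, real $d\times d$ matrices with a common law $\mu$, and set
\begin{equation}\label{product}
S_n=X_1X_2\cdots X_n .
\end{equation}
Write $\kappa(g)$ for the logarithms of the singular values of $g$ and $\lambda(g)$ for the logarithms of the moduli of its eigenvalues, both in decreasing order. These vectors are the Cartan and the Jordan projection. Their first entries are the logarithms of the norm $\|g\|$ and of the spectral radius $\rho(g)$. Under a first moment condition $\kappa(S_n)/n$ converges to the vector of Lyapunov exponents~\cite{FK60}. Under a second moment condition $\lambda(S_n)/n$ has the same limit~\cite{AS21}; see~\cite{Gu90,Re16} for earlier results. We call $\mu$ Zariski dense when its support generates a Zariski dense semigroup. For such a measure with an exponential moment, the two projections also obey the same central limit theorem~\cite{BQ16}.

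The next level of precision is that of large deviations. Sert~\cite{Se19} proved for every Zariski dense $\mu$ that
\begin{equation}\label{informal}
\PP\big(\kappa(S_n)\approx nx\big)=e^{-nI(x)+o(n)}
\end{equation}
with a convex function $I$; the precise statement is Theorem~\ref{thm:sert} below. In the same work he conjectured that Eq.~\eqref{informal} remains true, with the same $I$, when $\kappa$ is replaced by $\lambda$. The difficulty is the upper bound, since a matrix of large norm may have small eigenvalues. Boulanger, Mathieu, Sert and Sisto~\cite{BMSS23} proved the conjecture for finitely supported measures on groups of rank one, such as $\SL_2(\R)$. In that setting a cyclic permutation of the factors, which changes neither the eigenvalues nor the law of $S_n$, brings the norm close to the spectral radius. To our knowledge the conjecture has remained open in higher rank, even for measures with a smooth density.

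Harmonic analysis offers another way to study the product~\eqref{product}. Kieburg and K\"osters~\cite{KK16} used it to relate the eigenvalues and singular values of isotropic complex matrices. Kieburg, Forrester and Ipsen~\cite{KFI19} treated the real Hermitised product $gxg^T$ with $x$ antisymmetric. Their central idea is to average powers of corner minors over the orthogonal group. The resulting spherical functions factorize over a product, and they are tied to the eigenvalues through the real Schur decomposition with $2\times2$ blocks.

In the present work we use this idea to settle Sert's conjecture, with a negative answer in general and a positive one for measures with a density. For the negative answer we run two Hermitised products side by side, arranged so that they collapse at opposite points of the cyclic word. No cyclic permutation collapses both. The factorization of a spherical function then shows that the effect survives when isotropic factors are mixed in to make the measure Zariski dense. For the positive answer we follow the corner minors along the flag of the real Schur decomposition. The density supplies a local and approximate substitute for the average over the orthogonal group.

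Section~\ref{sec:spher} fixes the notation and collects the properties of corner minors and spherical functions that we need. The counterexamples are constructed in Sec.~\ref{sec:counter}. They depend on a large integer $N$. Up to factors $C^n$ with $C$ independent of $N$, a small norm has probability at most $N^{-n}$. A small spectral radius has probability at most $N^{-3n/4}$ for even $n$, and at least $N^{-n/2}$ for odd $n$; see Theorems~\ref{thm:iso} and~\ref{thm:finite}. Hence no rate function exists, see Corollary~\ref{cor:false}. The count of words behind these bounds is carried out in the Appendix.

Section~\ref{sec:density} proves the conjecture for measures with a density and finite logarithmic moments, without any invariance assumption (Theorem~\ref{thm:density}). It ends with the example of isotropic and Gaussian factors. Section~\ref{sec:concl} lists the cases that remain undecided.

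\section{Spherical Functions and Block Flags}\label{sec:spher}

We use the following spaces and notation.
\begin{enumerate}
\item The group $G$ is $\SL_d(\R)$ or $\GL_d(\R)$. Its Haar measure is written $d^*g$ or $\vol$, and $\|g\|_\pm=\max(\|g\|,\|g^{-1}\|)$.
\item The group $K={\rm SO}(d)$ carries the normalized Haar measure $d^*k$. A measure on $G$ is \emph{isotropic} if it is invariant under left and right multiplication by $K$.
\item The chamber $\mathfrak a^+=\kappa(G)\subset\R^d$ carries the maximum norm $|\cdot|$.
\item For an ordered decomposition $d=d_1+\cdots+d_r$ with all $d_j\in\{1,2\}$, the manifold $Z$ consists of the \emph{block flags} of this type. A block flag is a chain $0=V_0\subset V_1\subset\cdots\subset V_r=\R^d$ with $\dim V_j/V_{j-1}=d_j$, together with a scalar product, given up to a positive multiple, on each $V_j/V_{j-1}$. The standard block flag is denoted by $z_*$.
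\end{enumerate}
The group $G$ acts transitively on each $Z$. In a basis adapted to $z\in Z$, the stabilizer of $z$ consists of the block upper triangular matrices whose diagonal blocks are multiples of orthogonal matrices. If all $d_j=1$, then $Z$ is the manifold of complete flags.

Random vectors $\xi_n$ satisfy a \emph{weak large deviation principle} (weak LDP) with a lower semicontinuous rate function $I$ if
\begin{equation}\label{ldp}
\liminf_{n\to\infty}\frac1n\log\PP(\xi_n\in U)\geq-\inf_U I,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(\xi_n\in Q)\leq-\inf_Q I
\end{equation}
for all open sets $U$ and all compact sets $Q$. The LDP is \emph{full} if the second bound holds for all closed sets. To prove a weak LDP it suffices to show, for every $x$, that the upper and lower limits of $n^{-1}\log\PP(|\xi_n-x|<\epsilon)$ both tend to $-I(x)$ as $\epsilon\to0$; see~\cite[Theorem~4.1.11]{DZ98}.

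\begin{theorem}[Singular Values, Sert~\cite{Se19}]\label{thm:sert}
Let $\mu$ be a Zariski dense probability measure on $G$. Then $\kappa(S_n)/n$ satisfies a weak LDP on $\mathfrak a^+$ with a convex rate function $I$.
\end{theorem}

Sert's conjecture states that, under the same hypothesis, $\lambda(S_n)/n$ satisfies a weak LDP with the same rate function. We compare the two projections through the following quantities.

\begin{definition}[Minor Cocycle and Spherical Function]
Let $g\in G$ and $z\in Z$.
\begin{enumerate}
\item Let $D_j$ be the modulus of the determinant of $g:V_j/V_{j-1}\to gV_j/gV_{j-1}$, taken with the Euclidean structures inherited from $\R^d$. The vector $\sigma(g,z)\in\R^d$ lists the numbers $d_j^{-1}\log D_j$ in order, each repeated $d_j$ times.
\item For complete flags and $s\in\R^d$, the spherical function is
\begin{equation}\label{Psi}
\Psi(s;g)=\int_Kd^*k\,e^{\langle s,\sigma(g,kz_*)\rangle}
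=\int_Kd^*k\prod_{j=1}^d\big[\det\Pi_jk^Tg^Tgk\Pi_j^T\big]^{(s_j-s_{j+1})/2},
\end{equation}
where $s_{d+1}=0$ and $\Pi_j$ selects the first $j$ rows.
\end{enumerate}
\end{definition}

It is immediate from the definition that
\begin{equation}\label{cocycle}
\sigma(gh,z)=\sigma(g,hz)+\sigma(h,z),\qquad|\sigma(g,z)|\leq\log\|g\|_\pm .
\end{equation}
If $g$ fixes $z$, the entries of $\sigma(g,z)$ are the logarithms of the moduli of the eigenvalues of $g$. The next lemma is the classical functional equation~\cite[Chapter~IV]{He00}. Its analogue for corners of even size underlies~\cite{KFI19}.

\begin{lemma}[Factorization of $\Psi$]\label{lem:fact}
For $g,h\in G$ we have $\int_Kd^*k\,\Psi(s;gkh)=\Psi(s;g)\Psi(s;h)$. Consequently, if $\xi$ is an isotropic random matrix, then
\begin{equation}\label{fact}
\EE\,\Psi(s;g\xi h)=\Psi(s;g)\;\EE\,\Psi(s;\xi)\;\Psi(s;h).
\end{equation}
\end{lemma}

\begin{proof}
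By Eq.~\eqref{cocycle}, $\sigma(gkh,z)=\sigma(g,khz)+\sigma(h,z)$. For fixed $z$ the complete flag $khz$ is uniformly distributed. Integrating first over $k$ and then over $z$ gives the first identity. For the second we replace $\xi$ by $k\xi k'$ and integrate over $k$ and $k'$.
\end{proof}

To pass from spherical functions to eigenvalues we need a standard estimate for polynomials.

\begin{lemma}[Small Values of Polynomials]\label{lem:small}
Let $\mathcal E$ be a finite dimensional normed space of real polynomial functions on $K$ or on $G$, and let $Q$ be a compact subset of that group. There are $C,\theta>0$ such that, for all nonzero $f\in\mathcal E$ and all $\tau>0$, the set $\{g\in Q:|f(g)|\leq\tau\|f\|\}$ has Haar measure at most $C\tau^\theta$.
\end{lemma}

\begin{proof}
Let $\|f_0\|=1$ and $g_0\in Q$. The function $f_0$ does not vanish identically near $g_0$. In an analytic chart it therefore has a nonzero directional derivative at $g_0$, of some order $l\geq0$. This derivative stays away from zero for $(f,g)$ near $(f_0,g_0)$. If $l=0$, the set in question is locally empty for small $\tau$. If $l\geq1$, we use Fubini's theorem and the fact that $|u^{(l)}|\geq c$ on an interval forces $\{|u|\leq\tau\}$ to have length at most $C_l(\tau/c)^{1/l}$, see~\cite{CCW99}. Finitely many such neighbourhoods cover the product of the unit sphere of $\mathcal E$ with $Q$.
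\end{proof}

\begin{lemma}[Norm and Spectral Radius]\label{lem:psi}
Let $d\geq3$. There are $\alpha\in(0,1)$ and $C_0\geq1$, depending only on $d$, such that the function $\psi(g)=\Psi((-\alpha,0,\ldots,0);g)$ satisfies
\begin{equation}\label{psi}
\|g\|^{-\alpha}\leq\psi(g)\leq C_0\|g\|^{-\alpha},\qquad
\int_Kd^*k\,\rho(kg)^{-\alpha}\leq C_0\,\psi(g)
\end{equation}
for all $g\in G$.
\end{lemma}

\begin{proof}
The number $\psi(g)$ is the mean of $\|gv\|^{-\alpha}$ over unit vectors $v$. If $v_0$ is a top singular vector of $g$, then $\|g\|\,|\langle v,v_0\rangle|\leq\|gv\|\leq\|g\|$. This gives the first two inequalities for any $\alpha\in(0,1)$.

For $d\geq3$ the group $K$ spans the space of all matrices, so the function $k\mapsto\Tr kg$ determines $g$. We apply Lemma~\ref{lem:small} to these functions, with the norm $\|g\|$, and choose $\alpha<\min(\theta,1)$. Then $\int_Kd^*k\,|\Tr kg|^{-\alpha}\leq C\|g\|^{-\alpha}$. It remains to use $|\Tr kg|\leq d\,\rho(kg)$.
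\end{proof}

The last lemma of this section recovers singular values from corner minors.

\begin{lemma}[Products in a Stabilizer]\label{lem:stab}
Let $z\in Z$, $y\in\mathfrak a^+$ and $\delta>0$, and let $Q$ be a compact subset of the stabilizer of $z$. There is a constant $C$ such that
\begin{equation}
|\kappa(u_l\cdots u_1)-ly|\leq2dl\delta+C
\end{equation}
for all $l\geq1$ and all $u_1,\ldots,u_l\in Q$ with $|\sigma(u_i,z)-y|\leq\delta$.
\end{lemma}

\begin{proof}
A fixed change of basis alters $\kappa$ by a bounded amount, so we may work in a basis adapted to $z$. Put $Y_j=y_1+\cdots+y_j$. The singular values of the block diagonal part of $u_i$ are the exponentials of the entries of $\sigma(u_i,z)$. Hence the $j$-th exterior power of that part has norm at most $e^{Y_j+j\delta}$. By rescaling the basis block by block we make the other blocks as small as we wish, uniformly on $Q$. We may thus assume $\|\Lambda^ju_i\|\leq e^{Y_j+(j+1)\delta}$.

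The product $u=u_l\cdots u_1$ fixes $z$ and $\sigma(u,z)=\sum_i\sigma(u_i,z)$. Therefore
\begin{equation}
l(Y_j-j\delta)\leq\log\rho(\Lambda^ju)\leq\log\|\Lambda^ju\|\leq l(Y_j+(j+1)\delta).
\end{equation}
Since $\log\|\Lambda^ju\|=\kappa_1(u)+\cdots+\kappa_j(u)$, the claim follows by taking differences in $j$.
\end{proof}

\section{Products without a Large Deviation Principle}\label{sec:counter}

In this section $G=\SL_d(\R)$. Subsection~\ref{sec:mirror} introduces a finite family of pairs of $2\times2$ matrices. We complete it to a Zariski dense measure by isotropic factors in subsection~\ref{sec:iso}, and by finitely many matrices in subsection~\ref{sec:finite}.

\subsection{Two Coupled Hermitised Products}\label{sec:mirror}

Fix an integer $N\geq1$ and a number $R>1$ with $R^\alpha\geq N$, where $\alpha$ is taken from Lemma~\ref{lem:psi}. We choose $a_1,\ldots,a_N,t\in\SL_2(\mathbb Z)$ such that every word $g$ of length $L$ in these matrices and their inverses satisfies
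\begin{equation}\label{schottky}
\|g\|\geq R^L\ \text{ if it is reduced},\qquad\rho(g)\geq R^L\ \text{ if it is cyclically reduced}.
\end{equation}
This is the usual Schottky construction. Take $N+1$ hyperbolic matrices with $2N+2$ distinct eigendirections. For each of these matrices and their inverses, say $c$, choose a small closed arc $U_c$ of the projective line around its attracting direction, the arcs being disjoint. After passing to high powers, each $c$ maps every vector with direction outside $U_{c^{-1}}$ to one with direction in $U_c$, and stretches it by at least $R$. Applying a reduced word to a vector outside all arcs gives the first bound. Applying that bound to the powers of a cyclically reduced word gives the second.

\begin{definition}[Alphabet]\label{def:alphabet}
The alphabet $\mathcal A$ consists of $2N+1$ letters, to which we assign the following elements of $\SL_2(\mathbb Z)\times\SL_2(\mathbb Z)$:
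\begin{equation}\label{letters}
\lx_i\mapsto(a_i,\,a_i),\qquad\ly_i\mapsto(a_i^{-1},\,ta_i^{-1}t^{-1}),\qquad\lm\mapsto(t,\,t),\qquad i=1,\ldots,N.
\end{equation}
For a word $w\in\mathcal A^n$ we denote the corresponding product by $g_w$ and view it as a block diagonal $4\times4$ matrix.
\end{definition}

Products of two free groups have been a source of counterexamples since the work of Mihailova~\cite{Mi58}. The purpose of the particular choice~\eqref{letters} is seen on the mirror words. With $u=a_{i_1}\cdots a_{i_l}$ we have
\begin{equation}\label{mirror}
w=\lx_{i_1}\cdots\lx_{i_l}\,\ly_{i_l}\cdots\ly_{i_1}\,\lm
\qquad\Longrightarrow\qquad g_w=(t,\,utu^{-1}).
\end{equation}
Let $J$ be the standard antisymmetric $2\times2$ matrix. Then $u^{-1}=Ju^TJ^{-1}$, so up to fixed right factors the two components are the Hermitised products $uJu^T$ and $u(tJ)u^T$. The first collapses at the centre of the word. The second collapses only when the two ends of the word are joined. Thus $\rho(g_w)=\rho(t)$ for all $N^l$ mirror words of length $2l+1$, while their norms are exponentially large.

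The following theorem shows that, for large $N$, far fewer words have a small norm, and far fewer words of even length have a small spectral radius. It is proved in Appendix~\ref{app}.

\begin{theorem}[Count of Words]\label{thm:count}
We have
\begin{equation}\label{count}
\sum_{w\in\mathcal A^n}\|g_w\|^{-\alpha}\leq19^n\ \text{ for all }n\geq0,\qquad
\sum_{w\in\mathcal A^n}\rho(g_w)^{-\alpha}\leq19^nN^{n/4}\ \text{ for even }n.
\end{equation}
\end{theorem}

Given a homomorphism $\iota:\SL_2(\R)\times\SL_2(\R)\to G$ and a probability measure $\nu$ on $G$, we consider
\begin{equation}\label{mu}
\mu=\frac1{2N+2}\Big(\nu+\sum_{\mathsf c\in\mathcal A}\delta_{\iota(g_{\mathsf c})}\Big).
\end{equation}
The measure $\nu$ has to be chosen with care. A single extra factor can trigger a cancellation of length proportional to $n$ at a bounded cost in probability. For instance, the pair $(1,t^{-1})$ placed at the centre of a mirror word would collapse both components.

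\subsection{Completion by Isotropic Factors}\label{sec:iso}

\begin{theorem}[Three Exponential Rates]\label{thm:iso}
Let $d\geq4$, let $\iota(g)=\diag(g,1_{d-4})$, and let $\nu$ be any isotropic probability measure on $\SL_d(\R)$. There is a constant $C$, depending only on $d$, such that for the measure~\eqref{mu} and all $n\geq1$
\begin{align}
\PP\big(\|S_n\|\leq e^n\big)&\leq(C/N)^n,\label{rate1}\\
\PP\big(\rho(S_n)\leq e^n\big)&\leq(C/N^{3/4})^n&&\text{if $n$ is even},\label{rate2}\\
\PP\big(\rho(S_n)\leq\rho(t)^2\big)&\geq N^{-1/2}(4N^{1/2})^{-n}&&\text{if $n$ is odd}.\label{rate3}
\end{align}
\end{theorem}

\begin{proof}
For odd $n$ there are $N^{(n-1)/2}$ mirror words, and each is drawn with probability $(2N+2)^{-n}\geq(4N)^{-n}$. This gives Eq.~\eqref{rate3}.

For the upper bounds, fix the set of the $r$ positions at which the factor is drawn from $\nu$. Then
\begin{equation}\label{split}
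S_n=\gamma_0\,\xi_1\gamma_1\cdots\xi_r\gamma_r,\qquad\gamma_j=\iota(g_{w_j}).
\end{equation}
Here the $\xi_j$ are independent with law $\nu$. The words $w_j$ may be empty and have prescribed lengths with sum $n-r$. Each choice of positions and words has probability $(2N+2)^{-n}$.

Since $\|\xi_j\|\geq1$, Lemma~\ref{lem:psi} gives $\EE\,\psi(\xi_j)\leq C_0$. For fixed words we apply the factorization~\eqref{fact} $r$ times and find
\begin{equation}
\EE\,\|\gamma_0\xi_1\cdots\xi_r\gamma_r\|^{-\alpha}
\leq\big(\EE\,\psi(\xi_1)\big)^r\prod_{j=0}^r\psi(\gamma_j)
\leq C_0^{2r+1}\prod_{j=0}^r\|g_{w_j}\|^{-\alpha}.
\end{equation}
By Theorem~\ref{thm:count} the sum over the words is at most $C_0^{2r+1}19^{n-r}$. Summing over the positions yields
\begin{equation}\label{mom1}
(2N+2)^n\,\EE\,\|S_n\|^{-\alpha}\leq C_0(19+C_0^2)^n .
\end{equation}

We turn to the spectral radius. If $r\geq1$, the matrix~\eqref{split} is conjugate to $\xi_1\gamma_1\cdots\xi_r\gamma_r'$, where $\gamma_r'=\gamma_r\gamma_0$ belongs to the word $w_rw_0$. The law of this matrix is invariant under left multiplication by $K$. The last inequality in Eq.~\eqref{psi}, followed by Eq.~\eqref{fact}, therefore gives
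\begin{equation}
\EE\,\rho(\gamma_0\xi_1\cdots\xi_r\gamma_r)^{-\alpha}
\leq C_0\,\EE\,\psi(\xi_1\gamma_1\cdots\xi_r\gamma_r')
\leq C_0^{2r+1}\|g_{w_rw_0}\|^{-\alpha}\prod_{j=1}^{r-1}\|g_{w_j}\|^{-\alpha}.
\end{equation}
These terms are summed as before. The term $r=0$ is covered by the second bound in Eq.~\eqref{count}. For even $n$ we obtain
\begin{equation}\label{mom2}
(2N+2)^n\,\EE\,\rho(S_n)^{-\alpha}\leq19^nN^{n/4}+C_0(19+C_0^2)^n .
\end{equation}
Markov's inequality turns Eqs.~\eqref{mom1} and~\eqref{mom2} into Eqs.~\eqref{rate1} and~\eqref{rate2}.
\end{proof}

\subsection{Completion by Finitely Many Matrices}\label{sec:finite}

The preceding proof needs only one inequality from the factorization. An inequality of this kind also holds without averaging, for matrices which preserve a cone. For $d\geq6$ we write $\R^d={\rm Sym}_2\oplus{\rm Sym}_2\oplus\R^{d-6}$, with the trace scalar product on the symmetric $2\times2$ matrices, and set
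\begin{equation}\label{congr}
\iota(g_1,g_2)(p_1,p_2,v)=(g_1p_1g_1^T,\;g_2p_2g_2^T,\;v).
\end{equation}
This map has determinant one, and $\rho(\iota(g_w))=\rho(g_w)^2$.

\begin{theorem}[Finite Support]\label{thm:finite}
Let $d\geq6$ and let $\iota$ be given by Eq.~\eqref{congr}. There is a finitely supported, Zariski dense probability measure $\nu$ on $\SL_d(\R)$ such that the measure~\eqref{mu} satisfies Eqs.~\eqref{rate1}--\eqref{rate3}, with $C$ depending only on $d$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the cone of triples with $p_1,p_2$ positive semidefinite and all entries of $v$ non-negative. It is preserved by the image of $\iota$. The vector $e=(1_2,1_2,(1,\ldots,1))$ is an interior point, and $\langle e,p\rangle\geq\|p\|$ for $p\in\mathcal C$. Let $O$ be the set of all $\xi\in G$ such that $\xi p-\langle e,p\rangle e$ lies in the interior of $\mathcal C$ for every nonzero $p\in\mathcal C$. This set is open. For large $\tau$ it contains $\tau P+\tau^{-1/(d-1)}(1-P)$, where $P$ is the orthogonal projection onto $\R e$.

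The Zariski closure of a subsemigroup of $G$ is a group. Choose a finite subset of $O$ for which this group has the largest possible dimension. That dimension is positive, because $O$ contains elements of infinite order. Adding one more element of $O$ leaves the identity component unchanged, so every element of $O$ normalizes this component. Since $O$ is Zariski dense and $\mathfrak{sl}_d(\R)$ is simple, the component is all of $G$. We let $\nu$ be uniform on the chosen subset.

For a matrix $g$ which preserves $\mathcal C$ put $\phi(g)=\langle e,ge\rangle$. Then $\phi(g)\leq d\|g\|$ and $\phi(\iota(g_w))\geq\|g_w\|^2\geq\|g_w\|$. If $g,h$ preserve $\mathcal C$ and $\xi\in O$, then $\xi he-\phi(h)e\in\mathcal C$. Applying $g$ to this relation, respectively iterating it, gives
\begin{equation}
\phi(g\xi h)\geq\phi(g)\phi(h),\qquad\rho(\xi h)\geq\phi(h).
\end{equation}
In the notation of Eq.~\eqref{split} it follows that
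\begin{equation}
\|S_n\|\geq\frac1d\prod_{j=0}^r\|g_{w_j}\|,\qquad
\rho(S_n)\geq\|g_{w_rw_0}\|\prod_{j=1}^{r-1}\|g_{w_j}\|\quad(r\geq1).
\end{equation}
For $r=0$ we have $\rho(S_n)\geq\rho(g_{w_0})$. Hence Eqs.~\eqref{mom1} and~\eqref{mom2} hold with $C_0$ replaced by $d$, and we conclude as before. The mirror words again give Eq.~\eqref{rate3}.
\end{proof}

We can now state the first main result.

\begin{corollary}[Failure of Sert's Conjecture]\label{cor:false}
For every $d\geq4$ there is a compactly supported, Zariski dense probability measure on $\SL_d(\R)$ for which neither $\lambda(S_n)/n$ nor $n^{-1}\log\rho(S_n)$ satisfies a weak LDP with any rate function. For $d\geq6$ the measure can be chosen with finite support.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:iso} take $\nu$ with a compactly supported density. Then the support of $\mu$ is Zariski dense, since it has positive Haar measure. For the last assertion use Theorem~\ref{thm:finite} instead.

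Suppose that $\lambda(S_n)/n$ satisfies a weak LDP with rate function $\tilde I$. In $\mathfrak a^+$ the set $Q=\{x_1\leq1/2\}$ is compact and is contained in the open set $U=\{x_1<1\}$. We combine Eq.~\eqref{ldp} with Eq.~\eqref{rate3} along odd $n$ and with Eq.~\eqref{rate2} along even $n$. This gives
\begin{equation}
-\log(4N^{1/2})\leq-\inf_Q\tilde I\leq-\inf_U\tilde I\leq\log(CN^{-3/4}),
\end{equation}
which is false for $N>(4C)^4$. The same argument applies to $n^{-1}\log\rho(S_n)\in[0,\infty)$.
\end{proof}

\begin{remark}
The gap between eigenvalues and singular values does not depend on the parity effect. Add the identity matrix to $\mathcal A$ as one more letter and renormalize Eq.~\eqref{mu}. The first bound in Eq.~\eqref{count} then holds with $20$ in place of $19$, so Eq.~\eqref{rate1} persists. Mirror words can now be padded to even length. Thus a bounded spectral radius has probability at least $N^{-1}(5N^{1/2})^{-n}$ for every $n$.
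\end{remark}

\section{Products of Matrices with a Density}\label{sec:density}

The measures in Theorem~\ref{thm:iso} may have an absolutely continuous part. Our second main result shows that the phenomenon disappears when there is no singular part. The group $G$ is again $\SL_d(\R)$ or $\GL_d(\R)$, with any $d\geq2$.

\begin{theorem}[LDP for the Eigenvalues]\label{thm:density}
Let $\mu$ be absolutely continuous with respect to the Haar measure of $G$, and assume that $\EE(\log\|X_1\|_\pm)^p<\infty$ for all $p>0$. Then $\lambda(S_n)/n$ satisfies a weak LDP with the rate function $I$ of Theorem~\ref{thm:sert}. If $\EE\|X_1\|_\pm^c<\infty$ for some $c>0$, the LDP is full.
\end{theorem}

Subsection~\ref{sec:schur} converts a condition on eigenvalues into one on the cocycle $\sigma$. In subsection~\ref{sec:proof} we concatenate independent products which satisfy that condition, and so prove the theorem. Examples follow in subsection~\ref{sec:examples}.

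\subsection{The Real Schur Decomposition as a Fixed Point}\label{sec:schur}

Let $g\in G$ have distinct eigenvalues. We take its real Schur decomposition, with a $1\times1$ block for each real eigenvalue and a $2\times2$ block for each complex conjugate pair, ordered by decreasing modulus. Each $2\times2$ block preserves a scalar product up to a multiple. We thus obtain a block flag $z(g)$ with
\begin{equation}\label{schur}
g\,z(g)=z(g),\qquad\sigma(g,z(g))=\lambda(g).
\end{equation}
The derivative of $g:Z\to Z$ at this point has two kinds of eigenvalues. Those belonging to the chain of subspaces are ratios $\zeta'/\zeta$ of eigenvalues of $g$, with $\zeta'$ in a later block than $\zeta$. Those belonging to the scalar products have modulus one. So all have modulus at most one. We call a fixed point with this property \emph{non-expanding}.

Let $B=B^{-1}$ be a relatively compact open neighbourhood of the identity in $G$, and let $B^j$ be the set of products of $j$ of its elements. The following lemma adapts the count of invariant flags by the coarea formula in~\cite{DS03,ACSS22}. What matters here is that its constant depends neither on $h$ nor on $z_0$.

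\begin{lemma}[Probability of a Fixed Block Flag]\label{lem:fixed}
Let $h\in G$ and $z_0\in Z$, and let $A\subset Z$ be a Borel set with $hA\subset B^2z_0$. Then
\begin{equation}
\vol\{Y\in B:\ Yh\text{ has a non-expanding fixed point in }A\}\leq2^{d^2}\vol\{b\in B^3:\ bz_0\in A\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a Riemannian volume $dz$ on $Z$. For an open set $E\subset G$, let $m_E(z',\cdot)$ be the density of the image of $\vol|_E$ under the submersion $Y\mapsto Yz'$. We define it at every point by the integral over the fibre. It is increasing in $E$, and the right invariance of the Haar measure gives $m_E(bz_0,z)=m_{Eb}(z_0,z)$.

The equation $Yhz=z$ defines a submanifold of $G\times Z$. By Sard's theorem, for almost every $Y$ the derivative $D_z(Yh)$ has no eigenvalue $1$ at any fixed point. The coarea formula for the two projections of this submanifold gives
\begin{equation}
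\int_Bd^*Y\sum_{z\in A:\,Yhz=z}\frac1{|\det(1-D_z(Yh))|}\leq\int_Adz\,m_B(hz,z).
\end{equation}
A non-expanding fixed point contributes at least $2^{-\dim Z}\geq2^{-d^2}$ to the sum. For $z\in A$ we have $hz=bz_0$ with $b\in B^2$, and therefore $m_B(hz,z)\leq m_{B^3}(z_0,z)$. The integral of the last function over $A$ is $\vol\{b\in B^3:bz_0\in A\}$.
\end{proof}

The manifold $Z$ is not compact when $2\times2$ blocks are present. We therefore need to control how far out $z(g)$ can lie.

\begin{lemma}[Covering]\label{lem:cover}
There are $C,\theta>0$, depending on $B$ and $d$, with the following property. For each $T\geq1$ there is a set $\mathcal Z_T$ of at most $CT^d$ block flags, of various types, such that for every $h$ with $\|h\|_\pm\leq e^T$ the following holds. For all $Y\in B$ outside a set of volume $Ce^{-\theta T}$, the matrix $Yh$ has distinct eigenvalues and $z(Yh)\in Bz_0$ for some $z_0\in\mathcal Z_T$.
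\end{lemma}

\begin{proof}
Every block flag has the form $kaz_*$. Here $k\in K$, and $a$ is diagonal with $1\times1$ blocks equal to $1$ and $2\times2$ blocks $\diag(e^{r_j},e^{-r_j})$, $r_j\geq0$. We have
\begin{equation}
kaz_*=(kk_0^{-1})(k_0aa_0^{-1}k_0^{-1})\,k_0a_0z_* .
\end{equation}
Let $k_0$ and $\log a_0$ run through grids of a fixed small mesh. Then, for any constant $C_1$, the block flags with all $r_j\leq C_1T$ are covered by $O(T^d)$ sets $Bk_0a_0z_*$.

Let $\disc g$ be the discriminant of the characteristic polynomial of $g$. The function $Y\mapsto\disc(Yh)$ is a polynomial of degree at most $d^2$. Fix $g_0\in G$ with distinct eigenvalues. At $Y=g_0h^{-1}$, a point of norm $O(e^T)$, this polynomial takes the value $\disc g_0\neq0$. Its norm is therefore at least a constant times $e^{-d^2T}$. By Lemma~\ref{lem:small}, we have $|\disc(Yh)|\geq e^{-(d^2+1)T}$ for all $Y\in B$ outside a set of volume $Ce^{-\theta T}$.

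For such $Y$ let $g=Yh$ and $z(g)=kaz_*$. A $2\times2$ diagonal block of $k^{-1}gk$ with eigenvalues $\zeta,\bar\zeta$ is $|\zeta|$ times a rotation, conjugated by $\diag(e^{r_j},e^{-r_j})$. One of its entries has modulus $e^{2r_j}|{\rm Im}\,\zeta|$. Hence
\begin{equation}
e^{2r_j}|{\rm Im}\,\zeta|\leq\|g\|,\qquad|\disc g|\leq4|{\rm Im}\,\zeta|^2(2\|g\|_\pm)^{d^2}.
\end{equation}
Together these give $r_j\leq C_1T$ for a suitable $C_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}\label{sec:proof}

An absolutely continuous measure is Zariski dense, so Theorem~\ref{thm:sert} applies.

\paragraph{The lower bound.}
For $1\leq j\leq d$ and $X,g\in G$ we have
\begin{equation}
\binom dj^{-1}|\Tr\Lambda^j(Xg)|\leq\rho(\Lambda^j(Xg))\leq\|X\|^j\|\Lambda^jg\|.
\end{equation}
The representation $\Lambda^j$ is absolutely irreducible, so the polynomial $X\mapsto\Tr(\Lambda^jX\,M)$ determines the matrix $M$. Lemma~\ref{lem:small}, applied on a large compact set, and the absolute continuity of $\mu$ now give a constant $C$ such that
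\begin{equation}
\PP\big(|\lambda(X_1g)-\kappa(g)|\leq C\big)\geq\tfrac12\qquad\text{for all }g\in G.
\end{equation}
With $g=X_2\cdots X_n$, Theorem~\ref{thm:sert} yields $\liminf n^{-1}\log\PP(|\lambda(S_n)-nx|<\epsilon n)\geq-I(x)$ for all $x\in\mathfrak a^+$ and $\epsilon>0$.

For the upper bound we fix $x\in\mathfrak a^+$ and small $\epsilon,\eta>0$, and put
\begin{equation}
p_n=\PP\big(|\lambda(S_n)-nx|<\epsilon n\big),\qquad I_\epsilon=\inf\{I(y):|y-x|\leq7d\epsilon\}.
\end{equation}
The constants below may depend on $\epsilon$ and $\eta$.

\paragraph{Isolating a smooth factor.}
Choose a measure $\mu_1\leq\mu$ of mass at least $1-\eta$ with a bounded, compactly supported density. Then $\mu_1*\mu_1\leq\mu*\mu$ has a continuous, compactly supported density $f$. Choose $c>0$ such that the compact set $Q=\{f\geq2c\}$ satisfies $\int_Qf\geq1-3\eta$. Next choose $B$ so small that $f\geq c$ on $B^5Q$, and cover $Q$ by finitely many sets $Bg_i$ with $g_i\in Q$.

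Group the factors of $S_n$ into $\lfloor n/2\rfloor$ consecutive pairs. The law of the product of a pair is the sum of $f1_Q\,d^*g$ and a measure of mass at most $3\eta$. If some pair is drawn from the first part, a cyclic permutation moves it to the front without changing the eigenvalues. A union bound gives
\begin{equation}\label{step1}
p_n\leq(3\eta)^{\lfloor n/2\rfloor}+Cn\max_i\,\EE\vol\{Y\in B:\ |\lambda(Yh)-nx|<\epsilon n\},\qquad h=g_iS_{n-2}.
\end{equation}

\paragraph{From eigenvalues to minors.}
Fix $i$ and put $T=e^{\epsilon n}$. By the moment assumption, $\PP(\|h\|_\pm>e^T)$ decays faster than any exponential in $n$. So does the exceptional volume in Lemma~\ref{lem:cover}. For $z_0\in\mathcal Z_T$ define
\begin{equation}
A(h)=\{z:\ hz\in B^2z_0,\ |\sigma(h,z)-nx|\leq2\epsilon n\}
\end{equation}
if $\|h\|_\pm\leq e^T$, and $A(h)=\emptyset$ otherwise. Set
\begin{equation}
q=\EE\vol\{b\in B^3:\ bz_0\in A(h)\}.
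\end{equation}
Suppose that $Y\in B$, $\|h\|_\pm\leq e^T$, $|\lambda(Yh)-nx|<\epsilon n$ and $z=z(Yh)\in Bz_0$. Then $hz=Y^{-1}z\in B^2z_0$. For large $n$, Eqs.~\eqref{cocycle} and~\eqref{schur} show that $z\in A(h)$. Lemmas~\ref{lem:fixed} and~\ref{lem:cover} therefore turn Eq.~\eqref{step1} into
\begin{equation}\label{step2}
p_n\leq(3\eta)^{\lfloor n/2\rfloor}+o_n+Cne^{d\epsilon n}\max_{i,z_0}q,
\end{equation}
where $o_n$ decays faster than any exponential.

\paragraph{From minors to singular values.}
We claim that
\begin{equation}\label{step3}
cq\leq e^{-nI_\epsilon}
\end{equation}
for all large $n$, uniformly in $i$ and $z_0$. The proof is a regeneration argument, in the spirit of the theory of Markov additive processes~\cite{NN87}. We keep $n$, $i$ and $z_0$ fixed and multiply many blocks of length $n$.

Since $f\geq c$ on $B^5g_i$, the law of $S_{n(l+1)}$ dominates $c^{l+1}$ times the distribution of
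\begin{equation}\label{chain}
Y_{l+1}\,(h_lY_l)\cdots(h_1Y_1)\,h_0 .
\end{equation}
Here the $h_j$ are independent copies of $h$, and each $Y_j$ is integrated against $\vol|_{B^5}$. Define $z_j=h_jY_jz_{j-1}$, and call step $j$ \emph{good} if $Y_jz_{j-1}\in A(h_j)$. After a good step we can write $z_j=b_jz_0$ with $b_j\in B^2$; we also put $b_0=1$. Since $B^5b_{j-1}\supset B^3$, the pairs $(Y_j,h_j)$ which make step $j$ good have measure at least $q$, whatever the preceding good steps were. Consider the event that all $l$ steps are good and $\|h_0\|_\pm\leq e^T$. It contributes a probability of at least $c'(cq)^l$, with $c'>0$ independent of $l$.

On this event the matrices $u_j=b_j^{-1}h_jY_jb_{j-1}$ lie in a fixed compact subset of the stabilizer of $z_0$. By Eq.~\eqref{cocycle}, the vector $\sigma(u_j,z_0)$ differs from $\sigma(h_j,Y_jz_{j-1})$ by at most a constant depending only on $B$. So $|\sigma(u_j,z_0)-nx|\leq3\epsilon n$ for large $n$. The product~\eqref{chain} equals $Y_{l+1}b_l\,u_l\cdots u_1\,h_0$. By Lemma~\ref{lem:stab} its Cartan projection is within $6d\epsilon nl+O(1)$ of $nlx$ as $l\to\infty$. Thus, for large $l$,
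\begin{equation}
\PP\Big(\Big|\frac{\kappa(S_{n(l+1)})}{n(l+1)}-x\Big|\leq7d\epsilon\Big)\geq c'(cq)^l .
\end{equation}
Letting $l\to\infty$ and using the upper bound of Theorem~\ref{thm:sert} proves Eq.~\eqref{step3}.

\paragraph{End of the proof.}
Equations~\eqref{step2} and~\eqref{step3} give
\begin{equation}
\limsup_{n\to\infty}\frac1n\log p_n\leq\max\Big(\frac12\log3\eta,\ d\epsilon-I_\epsilon\Big).
\end{equation}
We let $\eta\to0$ and then $\epsilon\to0$. By lower semicontinuity $I_\epsilon\to I(x)$, and the weak LDP follows. Finally, $|\lambda(S_n)|\leq\sum_j\log\|X_j\|_\pm$. If $\EE\|X_1\|_\pm^c<\infty$, Markov's inequality shows that $\lambda(S_n)/n$ is exponentially tight, and then the weak LDP is full~\cite[Lemma~1.2.18]{DZ98}.\qed

\subsection{Examples: Isotropic and Real Ginibre Matrices}\label{sec:examples}

For isotropic factors the rate function can be read off from the spherical transform $\mathcal S\mu(s)=\EE\,\Psi(s;X_1)\in(0,\infty]$. The independence of the increments used in the proof goes back to Newman~\cite{Ne86}.

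\begin{corollary}[Explicit Rate Function]\label{cor:explicit}
Let $\mu$ be as in Theorem~\ref{thm:density} and isotropic. Then the rate function of $\lambda(S_n)/n$ is
\begin{equation}\label{legendre}
I(x)=\sup_{s\in\R^d}\big[\langle s,x\rangle-\log\mathcal S\mu(s)\big],\qquad x\in\mathfrak a^+.
\end{equation}
\end{corollary}

\begin{proof}
We use complete flags and denote the right hand side by $I_*$. By isotropy the law of $\sigma(X_1,z)$ does not depend on $z$. Hence $\sigma(S_n,z_*)$ is a sum of $n$ independent vectors with Laplace transform $\mathcal S\mu$. By Cram\'er's theorem~\cite[Corollary~6.1.6]{DZ98}, $\sigma(S_n,z_*)/n$ satisfies a weak LDP with rate function $I_*$.

Let $g=e^{\diag\kappa(g)}$. The sum of the first $j$ entries of $\sigma(g,kz_*)-\kappa(g)$ lies between $\log|\det\Pi_jk\Pi_j^T|$ and $0$. So, conditionally on $\kappa(S_n)$, we have $|\sigma(S_n,z_*)-\kappa(S_n)|\leq C$ with probability at least $1/2$. This gives $I\geq I_*$.

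Conversely, let $P_n=\PP(|\sigma(S_n,z_*)-nx|\leq\epsilon n)$. At least half of this probability remains if we impose a sufficiently large bound on $\|S_n\|_\pm$. With probability at least $(P_n/2)^l$, each of $l$ successive blocks of length $n$ meets both conditions at the flag on which it acts. Writing these flags as $k_jz_*$ with $k_j\in K$ reduces the product to one in the stabilizer of $z_*$. Lemma~\ref{lem:stab} and Theorem~\ref{thm:sert} then give $n^{-1}\log(P_n/2)\leq-\inf_{|y-x|\leq3d\epsilon}I(y)$. Letting $n\to\infty$ and $\epsilon\to0$ shows $I(x)\leq I_*(x)$.
\end{proof}

As an illustration, let the $X_j$ have independent standard Gaussian entries. The squared diagonal entries in their QR-decomposition are independent $\chi^2$ variables with $d,d-1,\ldots,1$ degrees of freedom. The moduli of the eigenvalues of $S_n$ therefore satisfy a full LDP with
\begin{equation}
I(x)=\sum_{j=1}^d\ \sup_{s>j-d-1}\Big[sx_j-\frac s2\log2-\log\frac{\Gamma((d-j+1+s)/2)}{\Gamma((d-j+1)/2)}\Big],\qquad x_1\geq\cdots\geq x_d .
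\end{equation}

\section{Conclusions}\label{sec:concl}

We have shown that the agreement between the eigenvalues and the singular values of long random products can break down at the level of large deviations. On $\SL_d(\R)$ with $d\geq4$, Zariski density and compact support do not even guarantee that the spectral radius has a rate function. This disproves Sert's conjecture. For measures with a density and finite logarithmic moments the conjecture holds in all dimensions.

Both results turn on whether independent products with atypical eigenvalues can be joined to a longer product with atypical singular values. A smooth factor aligns their block flags at a bounded cost. For the mirror words the required alignment would force successive words to repeat their indices, at a cost exponential in their length.

Several cases are not decided here. Our counterexamples use two commuting non-abelian free groups, so they do not apply to singular measures on $\SL_3(\R)$. Nor do they give finitely supported Zariski dense examples on $\SL_4(\R)$ and $\SL_5(\R)$. The moment assumption in Theorem~\ref{thm:density} enters only through the covering of the block flags, and we do not know whether it can be dropped.

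\appendix
\section{Appendix}\label{app}

We prove Theorem~\ref{thm:count}. Subsection~\ref{app:graph} records the cancellations in a word by a graph. Subsection~\ref{app:cycles} shows that this graph has few cycles, and subsection~\ref{app:count} completes the count.

\subsection{The cancellation graph}\label{app:graph}

Let $w\in\mathcal A^n$. Substituting the first, respectively second, components of Eq.~\eqref{letters} gives two strings in the symbols $a_i^{\pm1},t^{\pm1}$. The positions of $w$ which carry a letter $\lx_i$ or $\ly_i$ are called \emph{vertices}. Each vertex contributes exactly one symbol $a_i^{\pm1}$ to each string.

We reduce each string by repeatedly deleting the leftmost adjacent pair of inverse symbols. Two vertices are joined by an edge of colour $c\in\{1,2\}$ when their symbols $a_i^{\pm1}$ are deleted together in string $c$. This defines the \emph{linear graph} of $w$. For the \emph{cyclic graph} we go on to delete the first and the last symbol as long as they are inverse to each other, and we add the corresponding edges. In both graphs a vertex meets at most one edge of each colour, and an edge joins an $\lx_i$ to an $\ly_i$ with the same index.

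Every edge has an oriented \emph{arc}. For an edge of the linear graph it runs from the earlier vertex to the later one. For an added edge it runs from the later vertex through the end and the beginning of the word to the earlier one. In both cases the symbols strictly between the two cancelled ones reduce to the empty string. Their number is therefore even, and their total exponent of $t$ is zero.

\begin{lemma}[Edges]\label{lem:edges}
\begin{enumerate}
\item The interior of an arc of colour $1$ contains an even number of letters, and none of them is $\lm$.
\item An arc of colour $2$ runs from an $\ly_i$ to an $\lx_i$. Its interior contains an odd number of letters, and exactly one of them is $\lm$.
\end{enumerate}
\end{lemma}

\begin{proof}
In either string each letter contributes an odd number of symbols. Its total exponent of $t$ is one for $\lm$ and zero for all other letters. This proves the first assertion.

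In the second string $\ly_i$ reads $ta_i^{-1}t^{-1}$. An arc from $\lx_i$ to $\ly_i$ would enclose its interior letters and one further symbol $t$. Its total exponent of $t$ would be positive, which is impossible. An arc from $\ly_i$ to $\lx_i$ encloses its interior letters and one further symbol $t^{-1}$. This gives the second assertion.
\end{proof}

\subsection{Cycles}\label{app:cycles}

Each connected component of either graph is a path, possibly a single vertex, or a cycle along which the colours alternate.

\begin{lemma}[Cycles]\label{lem:cycles}
The linear graph has no cycles. If $n$ is even, the cyclic graph has at most $n/4$ cycles.
\end{lemma}

\begin{proof}
Along a cycle both the colours and the types $\lx,\ly$ alternate. We may therefore traverse it so that every edge of colour $2$ is crossed from $\ly$ to $\lx$. In the linear graph, consider the number of letters $\lm$ to the left of the current vertex. By Lemma~\ref{lem:edges} it is unchanged along edges of colour $1$ and increases by one along edges of colour $2$. So the cycle cannot close.

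In the cyclic graph, suppose that two vertices are joined by edges of both colours. One of the two arcs contains a letter $\lm$ and the other does not. They are thus the two complementary arcs between these vertices. By Lemma~\ref{lem:edges}, $n-2$ is then the sum of an even and an odd number, so $n$ is odd. For even $n$ every cycle consequently has at least four vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}\label{app:count}

We treat the two graphs together. The \emph{pattern} of $w$ records the following data. For each position it records the type $\lx$, $\ly$ or $\lm$ of the letter. For each vertex and each colour it records whether an arc of that colour starts there, ends there, or neither. There are at most $(1+2\cdot3^2)^n=19^n$ patterns.

The arcs of one colour are nested or disjoint, and every vertex inside such an arc belongs to an arc of the same colour nested in it. Hence the pattern determines the graph, just as a well-formed sequence of brackets determines its pairing. The index $i$ is constant on each component. So if the graph of a pattern has $p$ paths and $r$ cycles, at most $N^{p+r}$ words have this pattern.

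Each path has exactly two free ends, that is, pairs of a vertex and a colour without an edge. A free end of colour $c$ is a symbol which survives the reduction of string $c$. The two reduced strings thus have total length at least $2p$, and one of them has length at least $p$. By Eq.~\eqref{schottky} and $R^\alpha\geq N$ we obtain
\begin{equation}
\|g_w\|^{-\alpha}\leq N^{-p}\ \text{ for the linear graph},\qquad
\rho(g_w)^{-\alpha}\leq N^{-p}\ \text{ for the cyclic graph}.
\end{equation}
Each pattern therefore contributes at most $N^r$ to the corresponding sum in Eq.~\eqref{count}. By Lemma~\ref{lem:cycles} we have $r=0$ in the first sum and $r\leq n/4$ in the second.\qed

\end{document}
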